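\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\OSet}{\mathbf{OSet}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\psh}[1]{[#1^{\mathrm{op}},\Set]}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\elt}{elt}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A direct proof that opetopic sets are presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Cheng's theorem that opetopic sets are,
up to equivalence of categories, presheaves on the category of
opetopes. We write down the comparison functor and invert it one
dimension at a time.
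\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{bd}, Baez and Dolan build an opetopic set by alternating two
operations on a symmetric multicategory: labelling its objects, and
slicing. In \cite{che}, Cheng adapts this definition to
multicategories with a category of objects, presents a category $\cO$
of opetopes by generators and relations, and proves that
\[\OSet\simeq\psh{\cO}.\]
The purpose of this paper is to give a simpler proof of that theorem,
with Cheng's definitions on both sides.

The proof in \cite{che} goes through Kelly's characterisation of
presheaf categories (\cite{kel}, Theorem~5.26). It constructs colimits
of opetopic sets, realises each opetope $\alpha$ as an opetopic set
$\hat\alpha$, and shows that realisation is full and faithful and that
the $\hat\alpha$ are small-projective and strongly generating. The
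last two steps rest on the identification of maps $\hat\alpha\lra X$
with cells of $X$ of shape $\alpha$, which is stated there as an
observation.

We need none of these steps. The idea is to use the presentation of
$\cO$ for what it says about presheaves: a presheaf is a family of sets
with face operators satisfying certain equations. An opetopic set
already has face operators, namely source and target. What has to be
shown is that the equations hold for a family of cells exactly when
that family is the boundary of a possible cell. This comes down to
lifting one labelled tree along a faithful morphism of multicategories
(Lemma~\ref{lift}). There is no induction over trees, and no hom-set of
$\cO$ is ever computed.

In Section~\ref{opetopes} we recall the slice construction and the
presentation of $\cO$. In Section~\ref{osets} we recall the definition
of opetopic set and then give the proof, which occupies
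Sections~\ref{frames} and~\ref{main}. Only the definitions are taken
from the literature. At no extra cost, the proof covers $Q$-opetopic
sets for any tidy symmetric multicategory $Q$.

We end this introduction with some remarks on related work. Presheaf
theorems are known for neighbouring notions: for multitopic sets by
Hermida, Makkai and Power \cite{hmp}, for many-to-one polygraphs by
Henry \cite{hen} and Ho Thanh \cite{hot}, and for an axiomatic notion
of opetopic set by Uemura \cite{uem}. To deduce Cheng's theorem from
one of these, one must also compare the notion in question with the
recursive definition. As for the ideas used here, the picture of a
cell as a labelled opetope is that of \cite{bd} and \cite{che}, and the
device of attaching the root and leaves of a tree to one extra node is
from \cite{che}. The equations of Lemma~\ref{lift} are Cheng's
relations, which appear in \cite{hot} as the `opetopic identities'.
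Regarding presheaves as discrete fibrations is standard. So is
building them by attaching cells to compatible boundaries, as for
semi-simplicial sets; a general form of this is the Artin glueing of
Carboni and Johnstone \cite{cj}.

\subsubsection*{Terminology}

\begin{enumerate}
\item[i)] `Multicategory' always means small symmetric multicategory
with a category of objects, as in \cite{fou}.

\item[ii)] If $a$ is an arrow with source $(c_1,\ldots,c_n)$ and target
$c_0$, we write $d_ia=c_i$ for $0\le i\le n$ and call these objects the
\emph{faces} of $a$. The case $n=0$ is allowed.

\item[iii)] We write $[c]$ for the isomorphism class of $c$ in the
category of objects of $Q$, and $S(Q)$ for the set of these classes.
\end{enumerate}

\section{Opetopes}\label{opetopes}

In this section we fix notation for the constructions of \cite{fou} and
\cite{che}.

\subsection{Labelled trees and slicing}

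A multicategory $Q$ consists of a category $o(Q)$, whose morphisms are
called \emph{object-morphisms}; a coloured symmetric operad whose
colours are the objects of $o(Q)$, and whose operations are called
\emph{arrows}; and an identity-on-objects functor $\iota$ from $o(Q)$
to the category of unary arrows. Morphisms of multicategories preserve
all this structure. We call $Q$ \emph{tidy} if the symmetric groups act
freely on its arrows and $o(Q)$ is equivalent to a discrete category,
that is, $o(Q)$ is a groupoid with at most one morphism between any two
objects. An example is the multicategory $I$ with a single object,
object-morphism and arrow.

Let $Q$ be tidy. Its \emph{slice} $Q^+$ is the following multicategory.

\begin{itemize}
\item Objects: $o(Q^+)=\elt Q$. The objects of this category are the
arrows of $Q$. A morphism $g:a\lra b$ between arrows of arity $n$
consists of a permutation $\sigma$ of $\{0,\ldots,n\}$ fixing $0$ and
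object-morphisms $g_i:d_ia\lra d_{\sigma i}b$ such that
\begin{equation}\label{elt}
a=\iota(g_0^{-1})\circ(b\sigma)\circ(\iota g_1,\ldots,\iota g_n).
\end{equation}
We write $g=(\sigma,g_i)$.

\item Arrows: an arrow $(a_1,\ldots,a_n)\lra a_0$ is a planar tree with
numbered nodes and numbered leaves, in which node $i$ is labelled by
$a_i$ and each edge by an object-morphism pointing towards the root.
Composing all the labels in $Q$, and ordering the inputs by the
numbering of the leaves, must give $a_0$.

\item Composition is substitution of trees into nodes, $\iota(g)$ is
the one-node tree determined by $g$, and permutations renumber the
nodes.
\end{itemize}

We name the ends of the edges of such a tree as follows. For
$i,j\ge1$, the $j$th input of node $i$ is $(i,j)$ and its output is
$(i,0)$; the top of the $j$th leaf is $(0,j)$ and the bottom of the
root is $(0,0)$. Thus the object at the end $(i,j)$ is always
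$d_ja_i$. We write
\[(i,j)\stackrel{u}{\lra}(i',j')\]
for an edge with upper end $(i,j)$, lower end $(i',j')$ and label
$u:d_ja_i\lra d_{j'}a_{i'}$. The tree with no nodes is included: it has
one edge, from $(0,1)$ to $(0,0)$.

A morphism $p:R\lra M$ induces $p^+:R^+\lra M^+$, functorially, by
applying $p$ to all labels.

Slicing can be iterated, since $Q^+$ is again tidy. Indeed, permutations
act freely on numberings of nodes, and $\elt Q$ is a groupoid. Each of
its objects is isomorphic to an arrow $a$ whose isomorphic faces are
equal. In an automorphism $(\sigma,g_i)$ of such an $a$ all the $g_i$
are identities, so $a\sigma=a$ and hence $\sigma=1$.

\subsection{The category of opetopes and its presheaves}

Fix a tidy multicategory $Q$, write $Q^{k+}$ for its $k$th iterated
slice, and put $\cO_k=o(Q^{k+})$. The objects of $\cO_k$ are the
\emph{$k$-opetopes}. For $k\ge1$ a $k$-opetope is an arrow, so it has
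faces; for $k\ge2$ it is a labelled tree, so it has edges. By
convention $0$-opetopes have no faces, and $0$- and $1$-opetopes have
no edges.

\begin{definition}
The category $\cO_Q$ has the opetopes of all dimensions as objects. It
is generated by the morphisms of the categories $\cO_k$ together with a
morphism $\delta_i:d_i\alpha\lra\alpha$ for each opetope $\alpha$ and
each index $i$ of a face of $\alpha$. The relations are that
composites and identities in each $\cO_k$ are preserved, and that
\begin{enumerate}
\item[1)] $g\,\delta_i=\delta_{\sigma i}\,g_i$ for each morphism
$g=(\sigma,g_i)$ of $\cO_k$, $k\ge1$;
\item[2)] $\delta_i\,\delta_j=\delta_{i'}\,\delta_{j'}\,u:
d_jd_i\alpha\lra\alpha$ for each edge
$(i,j)\stackrel{u}{\lra}(i',j')$ of an opetope $\alpha$.
\end{enumerate}
\end{definition}

The category $\cO$ of \cite{che} is $\cO_I$; there $\delta_0$ is
written $t$ and the other $\delta_i$ are written $s_i$.

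By the universal property of a presentation, a presheaf $P$ on $\cO_Q$
consists of a presheaf on each $\cO_k$, whose action we write $g^*$,
and functions $d_i:P(\alpha)\lra P(d_i\alpha)$, satisfying
\begin{align}
d_i\,g^*z&=g_i^*\,d_{\sigma i}z, \tag{P1}\label{P1}\\
d_jd_iz&=u^*d_{j'}d_{i'}z \tag{P2}\label{P2}
\end{align}
for each $z\in P(\alpha)$, each $g=(\sigma,g_i)$ with codomain $\alpha$
and each edge of $\alpha$. A map of presheaves is a family of functions
commuting with the $g^*$ and the $d_i$.

The groupoid $\cO_k$ partitions the $k$-dimensional elements of $P$
into \emph{orbits}. Since $\cO_k$ is equivalent to a discrete category,
the orbit of $z\in P(\alpha)$ has exactly one element over each opetope
isomorphic to $\alpha$ in $\cO_k$, and no others.

\section{Opetopic sets}\label{osets}

In this section we recall the recursive definition of opetopic set,
describe its frames in terms of their faces, and deduce the theorem.

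\subsection{Definitions}

Let $R$ be tidy and let $f:A\lra S(R)$ be a function. The
\emph{pullback multicategory} $R_A$ has as objects the pairs $(x,c)$,
where $x\in A$ and $c$ is an object of $R$ with $f(x)=[c]$. The
object-morphisms $(x,c)\lra(x',c')$ are the object-morphisms $c\lra c'$
if $x=x'$, and there are none otherwise. An arrow with faces
$(x_i,c_i)$ is an arrow of $R$ with faces $c_i$, and the remaining
structure comes from $R$. So $R_A$ is tidy, there is a projection
$R_A\lra R$, and $[(x,c)]\mapsto x$ is a bijection $S(R_A)\cong A$.

\begin{definition}
A \emph{$Q$-opetopic set} $X$ consists of sets $X(k)$ and functions
$f_k:X(k)\lra S(Q^X(k))$ for $k\ge0$, where
\[Q^X(0)=Q,\qquad R^X(k)=Q^X(k)_{X(k)},\qquad Q^X(k+1)=R^X(k)^+.\]
A \emph{morphism} $F:X\lra Y$ consists of functions $F_k:X(k)\lra Y(k)$
such that
\begin{equation}\label{mor}
f_k(F_kx)=[Fa]\quad\mbox{whenever}\quad f_k(x)=[a].
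\end{equation}
Here $F:Q^X(k)\lra Q^Y(k)$ is defined recursively. It is the identity
for $k=0$. Given \eqref{mor} in dimension $k$, it induces a morphism
$R^X(k)\lra R^Y(k)$ with $(x,a)\mapsto(F_kx,Fa)$, whose slice is
$F:Q^X(k+1)\lra Q^Y(k+1)$.
\end{definition}

We write $\OSet_Q$ for the resulting category. The category $\OSet$ of
\cite{che} is $\OSet_I$. (A morphism there also includes a morphism
$I\lra I$, which can only be the identity.)

\subsection{Frames}\label{frames}

We first show that forgetting labels gives morphisms from $Q^X(k)$ and
$R^X(k)$ to $Q^{k+}$ of the following kind.

\begin{definition}
A morphism $p:R\lra M$ of tidy multicategories is a \emph{covering} if
\begin{enumerate}
\item[\textup{(C1)}] an arrow $a$ of $R$ is determined by $pa$ and the
faces of $a$;
\item[\textup{(C2)}] for each object $y$ of $R$, each object-morphism
$u:c\lra py$ has exactly one lift to an object-morphism with codomain
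$y$. We write this lift as $u^*y\lra y$.
\end{enumerate}
\end{definition}

Condition (C2) says that $o(R)\lra o(M)$ is a discrete fibration, so
its fibres form a presheaf on $o(M)$ with action $u^*$.

\begin{lemma}\label{cover}
If $p:R\lra M$ is a covering, then so are the composite
$R_A\lra R\lra M$, for any $A\lra S(R)$, and the slice
$p^+:R^+\lra M^+$. Their actions satisfy, respectively,
\begin{equation}\label{act}
u^*(x,y)=(x,u^*y)\qquad\mbox{and}\qquad
d_i\,g^*b=g_i^*\,d_{\sigma i}b.
\end{equation}
\end{lemma}

\begin{proof}
An arrow of $R_A$ is determined by its faces and its image in $R$, and
object-morphisms into $(x,y)$ correspond to object-morphisms into $y$.
This proves the claims about $R_A$.

An arrow of $R^+$ is determined by its faces and its underlying
numbered tree, since tidiness leaves at most one choice for each edge
label. As $p^+$ retains that tree, (C1) holds. For (C2), let $b$ be an
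arrow of $R$ and let $g=(\sigma,g_i):\alpha\lra pb$. A lift of $g$ with
codomain $b$ must consist of $\sigma$ and the lifts
$g_i^*d_{\sigma i}b\lra d_{\sigma i}b$. Formula \eqref{elt} supplies
exactly one domain for these data, and this lies over $\alpha$ because
$p$ preserves the formula.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lift}
Let $p:R\lra M$ be a covering, let $\theta$ be an arrow of $M^+$ of
arity $n$, and let $a_0,\ldots,a_n$ be arrows of $R$ with
$pa_i=d_i\theta$. Then $\theta$ lifts to an arrow of $R^+$ with faces
$a_0,\ldots,a_n$ if and only if
\[d_ja_i=u^*d_{j'}a_{i'}\]
for every edge $(i,j)\stackrel{u}{\lra}(i',j')$ of $\theta$.
\end{lemma}

\begin{proof}
By (C2), the equation for an edge holds exactly when its label $u$
lifts to an object-morphism $d_ja_i\lra d_{j'}a_{i'}$. So the equations
are necessary. If they hold, relabel the edges of $\theta$ by these
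lifts and its nodes by $a_1,\ldots,a_n$, and let $a$ be the composite
of the resulting tree in $R$. The faces of $a$ are the objects at the
ends $(0,j)$, which are the faces of $a_0$. Since $p$ preserves
composites, $pa=d_0\theta=pa_0$. So $a=a_0$ by (C1), and the relabelled
tree is the required lift.
\end{proof}

Now let $X$ be a $Q$-opetopic set. Starting from the identity of $Q$
and applying the two parts of Lemma~\ref{cover} alternately, we obtain
coverings
\[Q^X(k)\lra Q^{k+}\qquad\mbox{and}\qquad R^X(k)\lra Q^{k+}.\]
For a $k$-opetope $\alpha$, let $\Fr X(\alpha)$ and $NX(\alpha)$ be the
sets of objects over $\alpha$ of $Q^X(k)$ and $R^X(k)$ respectively.
Both form presheaves on $\cO_k$, and
\[NX(\alpha)=\{\,(x,a)\in X(k)\times\Fr X(\alpha)\mid f_k(x)=[a]\,\}.\]
We call the elements of $\Fr X(\alpha)$ \emph{frames on $\alpha$}; the
frames of \cite{che} are their isomorphism classes. The $k$-dimensional
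orbits of $NX$ are the isomorphism classes of objects of $R^X(k)$, so
$(x,a)\mapsto x$ identifies the set of these orbits with $X(k)$.

For $k\ge1$, a frame $a$ on $\alpha$ is an arrow of $R^X(k-1)$ over
$\alpha$, so it has faces $d_ia\in NX(d_i\alpha)$. We define
\[d_i:NX(\alpha)\lra NX(d_i\alpha),\qquad d_i(x,a)=d_ia.\]

\begin{proposition}\label{boundary}
Let $\alpha$ be a $k$-opetope, and choose $y_i\in NX(d_i\alpha)$ for
each face of $\alpha$. There is at most one frame on $\alpha$ with
faces $y_i$. There is one if and only if
\[d_jy_i=u^*d_{j'}y_{i'}\]
for every edge $(i,j)\stackrel{u}{\lra}(i',j')$ of $\alpha$.
\end{proposition}

\begin{proof}
For $k=0$ the only frame on $\alpha$ is $\alpha$. For $k\ge1$ write
$y_i=(x_i,a_i)$. By the definition of the pullback multicategory, a
frame on $\alpha$ with faces $y_i$ is an arrow of $Q^X(k-1)$ over
$\alpha$ with faces $a_i$. There is at most one by (C1). If $k=1$ then
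$\alpha$ itself is such an arrow. If $k\ge2$ then
$Q^X(k-1)=R^X(k-2)^+$, and we apply Lemma~\ref{lift} to the covering
$R^X(k-2)\lra Q^{(k-2)+}$.
\end{proof}

Note that the frames on $k$-opetopes, and the proposition for them,
involve only the data $X(m)$, $f_m$ with $m<k$.

\subsection{The equivalence with presheaves}\label{main}

We now show that $N$ is the required equivalence. We state the three
steps and their consequence, and then give the proofs.

\begin{proposition}\label{functor}
The assignment $X\mapsto NX$ extends to a functor
\[N:\OSet_Q\lra\psh{\cO_Q}.\]
\end{proposition}

\begin{proposition}\label{ff}
$N$ is full and faithful.
\end{proposition}

\begin{proposition}\label{eso}
$N$ is essentially surjective.
\end{proposition}

\begin{corollary}\label{equiv}
For every tidy multicategory $Q$ we have $\OSet_Q\simeq\psh{\cO_Q}$. In
particular
\[\OSet\simeq\psh{\cO}.\]
\end{corollary}

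\begin{proof}[Proof of Proposition~\ref{functor}]
$NX$ satisfies \eqref{P1} by \eqref{act}, and \eqref{P2} by
Proposition~\ref{boundary}. Given $F:X\lra Y$, the induced morphisms
$Q^X(k)\lra Q^Y(k)$ and $R^X(k)\lra R^Y(k)$ commute with the coverings
of $Q^{k+}$, by induction on $k$ and functoriality of slicing. So we
may put
\[NF(x,a)=(F_kx,Fa).\]
This commutes with each $g^*$ by uniqueness of lifts, and with each
$d_i$ because morphisms of multicategories preserve faces. Identities
and composites are preserved, as they are by the induced morphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ff}]
The function $F_k$ is the action of $NF$ on $k$-dimensional orbits, so
$N$ is faithful.

Given $\phi:NX\lra NY$, let $F_k:X(k)\lra Y(k)$ be its action on
$k$-dimensional orbits. We show by induction on $k$ that \eqref{mor}
holds and that $\phi(x,a)=(F_kx,Fa)$. Suppose this is so in dimensions
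below $k$; then $F:Q^X(k)\lra Q^Y(k)$ is defined. Let $\alpha$ be a
$k$-opetope and $(x,a)\in NX(\alpha)$, and write $\phi(x,a)=(F_kx,b)$.
Both $b$ and $Fa$ are frames on $\alpha$, and for each face
\[d_ib=\phi(d_ia)=d_i(Fa),\]
by naturality of $\phi$ and the induction hypothesis. Hence $b=Fa$ by
Proposition~\ref{boundary}, and so also $f_k(F_kx)=[b]=[Fa]$. Thus $F$
is a morphism and $NF=\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{eso}]
Let $P$ be a presheaf on $\cO_Q$, and let $X(k)$ be its set of
$k$-dimensional orbits. Write $\bar z$ for the orbit of $z$. We
construct, by induction on $k$, functions $f_k$ and bijections
$\psi:P(\alpha)\lra NX(\alpha)$ commuting with the $g^*$ and the $d_i$.

Suppose this is done in dimensions below $k$, so that frames on
$k$-opetopes are defined. Let $\alpha$ be a $k$-opetope and
$z\in P(\alpha)$. By \eqref{P2} and the induction hypothesis, the
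elements $\psi(d_iz)$ satisfy the equations of
Proposition~\ref{boundary}. So there is a unique frame $a_z$ on
$\alpha$ with
\[d_ia_z=\psi(d_iz).\]
For $g:\beta\lra\alpha$ in $\cO_k$, the frames $a_{g^*z}$ and $g^*a_z$
on $\beta$ have the same faces, since by \eqref{P1} and \eqref{act}
\[d_ia_{g^*z}=\psi(g_i^*d_{\sigma i}z)=g_i^*d_{\sigma i}a_z
=d_i\,g^*a_z.\]
They are therefore equal, by Proposition~\ref{boundary}. In particular
$[a_z]$ depends only on $\bar z$, and we may define
\[f_k(\bar z)=[a_z],\qquad\psi(z)=(\bar z,a_z).\]
We have just seen that $\psi$ commutes with the $d_i$ and the $g^*$. On
orbits it induces the identity of $X(k)$. It maps each orbit
bijectively to the corresponding orbit, since both have exactly one
element over each opetope of the same isomorphism class. So $\psi$ is
bijective in dimension $k$. This completes the induction and gives
$P\cong NX$.
\end{proof}

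\begin{proof}[Proof of Corollary~\ref{equiv}]
By Propositions~\ref{functor}, \ref{ff} and~\ref{eso}, $N$ is an
equivalence. For the last statement take $Q=I$.
\end{proof}

The intermediate results of \cite{che} now come out as consequences.
Applying the construction in the proof of Proposition~\ref{eso} to the
representable presheaf $\cO(-,\alpha)$ gives the opetopic set
$\hat\alpha$ whose cells are the isomorphism classes of morphisms into
$\alpha$. The Yoneda lemma then identifies $\OSet(\hat\alpha,X)$ with
$NX(\alpha)$, that is, with the set of cells of $X$ of shape $\alpha$.
Cocompleteness of $\OSet$, and the remaining properties of the
$\hat\alpha$, are those of presheaves and representables.

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{bd}
John Baez and James Dolan.
Higher-dimensional algebra III: $n$-categories and the algebra of
opetopes.
\emph{Adv. Math.}, 135(2):145--206, 1998.

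\bibitem{cj}
Aurelio Carboni and Peter Johnstone.
Connected limits, familial representability and Artin glueing.
\emph{Math. Structures Comput. Sci.}, 5(4):441--459, 1995.
Corrigenda, 14(1):185--187, 2004.

\bibitem{che}
Eugenia Cheng.
The category of opetopes and the category of opetopic sets.
\emph{Theory Appl. Categ.}, 11(16):353--374, 2003.
E-print \texttt{math/0304284}.

\bibitem{fou}
Eugenia Cheng.
Weak $n$-categories: opetopic and multitopic foundations.
\emph{J. Pure Appl. Algebra}, 186:109--137, 2004.
E-print \texttt{math/0304277}.

\bibitem{hen}
Simon Henry.
Non-unital polygraphs form a presheaf category.
E-print \texttt{arXiv:1711.00744}, 2017.

\bibitem{hmp}
Claudio Hermida, Michael Makkai and John Power.
On weak higher-dimensional categories I.3.
\emph{J. Pure Appl. Algebra}, 166:83--104, 2002.

\bibitem{hot}
C\'edric Ho Thanh.
The equivalence between many-to-one polygraphs and opetopic sets.
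E-print \texttt{arXiv:1806.08645}, 2018.

\bibitem{kel}
G.~M. Kelly.
\emph{Basic Concepts of Enriched Category Theory}.
LMS Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{uem}
Taichi Uemura.
An elementary definition of opetopic sets.
E-print \texttt{arXiv:2504.14935}, 2025.

\end{thebibliography}

\end{document}
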